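\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Passing the exponent $4/3$ for differences and ratios in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\varepsilon>0$, each set $A\subseteq\F_p^*$ with $|A|\leq p^{9/20}$ satisfies
\[
\max\{|A-A|,|A/A|\}\gg_\varepsilon |A|^{\frac43+\frac{2}{159}-\varepsilon}.
\]
For such sets this raises the exponent $5/4$ of Mohammadi and Stevens to $1.3459\ldots$. The proof uses the Szemer\'edi--Trotter theorem over $\F_p$ on both sides of the Fourier transform.
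\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and $\F_p$ the field with $p$ elements. For $A\subseteq\F_p^*$, the sets of pairwise sums, differences, products and ratios of elements of $A$ are written $A+A$, $A-A$, $AA$ and $A/A$. The sum-product problem, which goes back to Erd\H{o}s and Szemer\'edi~\cite{ES}, asks for the largest $c$ such that
\begin{equation}\label{e:SP}
\max\{|A\pm A|,|A*A|\}\geq |A|^{c-o(1)},\qquad *\in\{\times,\div\},
\end{equation}
whenever $A$ is not too large in terms of $p$. Garaev~\cite{Gar} intersected an interval with a geometric progression to make the left side $O((p|A|)^{1/2})$. Hence $c=3/2$ is the most one can hope for in the range $|A|\leq p^{1/2}$.

Over the reals, Elekes~\cite{El} deduced $c=5/4$ from the Szemer\'edi--Trotter theorem, and Solymosi~\cite{Sol} obtained $c=4/3$ by adding points on neighbouring rays through the origin. Konyagin and Shkredov~\cite{KS} went past $4/3$. After several refinements, among them \cite{RS,Bloom}, Jia and Shen~\cite{JS} reached $1.338794$ for sums and products. These arguments, from Solymosi's onwards, use the ordering of $\mathbb{R}$. Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ} have shown that $c=2$ fails over $\mathbb{R}$.

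Over $\F_p$, Bourgain, Katz and Tao~\cite{BKT} proved that some $c>1$ is admissible. Incidence geometry later gave $6/5$ in \cite{RRS}, then $11/9$ in \cite{RSS}, and then the following.

\begin{theorem}[Mohammadi, Stevens~\cite{MS}]\label{thm:MS}
Let $A$ be a finite subset of a field of characteristic $p\neq2$, with $|A|\ll p^{1/2}$ if $p>0$. Then all four versions of \eqref{e:SP} hold with $c=5/4$.
\end{theorem}

The Szemer\'edi--Trotter theorem has since been proved over $\F_p$ by Lewko~\cite{Lew} and, independently, by Miao and Xie~\cite{MX}. For sums and products Lewko derived $c=52/41$ when $|A|\leq p^{41/71}$. Using a decomposition of Shakan~\cite{Sha}, he also obtained $c=49/38=1.289\ldots$ when $|A|\leq p^{1/3}$; see Zhi~\cite{Zhi} for related expanders. We prove the following bound.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and let $A\subseteq\F_p^*$ with $|A|\leq p^{9/20}$. Then
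\[
\max\{|A-A|,|A/A|\}\gg_\varepsilon|A|^{\frac{214}{159}-\varepsilon},
\]
where the implied constant does not depend on $p$.
\end{theorem}

Here $214/159=4/3+2/159=1.3459\ldots$, which is also larger than the real sum-product exponent of \cite{JS}.

Theorem~\ref{thm:main} falls well short of $3/2$, and its scope is narrower than that of Theorem~\ref{thm:MS}. It treats one of the four pairs of operations, because we use the relation among the three differences, and among the three ratios, of a triple of elements. It is confined to prime fields, and to $|A|\leq p^{9/20}$, because we apply an incidence theorem to sets of frequencies.

The proof is organised around the third energy $\E_3$ of $A$ and the number $\T$ of solutions to $a_1+a_2+a_3=a_4+a_5+a_6$. An argument of Schoen and Shkredov~\cite{SS} shows that $\E_3\T$ is large when $A-A$ is small. By counting incidences on the Fourier side, we show that $\E_3\T$ is small when $A/A$ is small. The two bounds meet at the exponent $4/3$. The second bound has a stable form, Proposition~\ref{prop:J}: if it is nearly attained, then $A$ has large additive energy with a set of its popular differences. We use that set to translate rich lines in three further incidence counts. One more count on the Fourier side, Proposition~\ref{prop:dual}, bounds the number of dilates of a typical triple from $A$, and the theorem follows by combining these estimates.

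Shkredov~\cite{ShkSpec} earlier applied incidence bounds to the large spectrum of a set. Collinear triples were brought into the subject by Elekes and Ruzsa~\cite{ER}, and were linked to $\T$ for multiplicative subgroups in \cite{MRSS}. Other sources are indicated where they are used.

\subsection*{Notation}
The symbols $\ll,\gg$ hide absolute constants. The symbols $\lesssim,\gtrsim$ hide a factor $C(\log N)^C$, where $N=|A|$ and $C$ depends only on the parameter $Q$ of Section~\ref{sec:reg}. No power of $\log p$ is hidden. We always take $N$ large in terms of $Q$.

\section{Preliminaries}
Let $r_{B+U}(x)$ count the representations $x=b+u$ with $b\in B$ and $u\in U$, and similarly for the other operations. Put
\[
\E(B,U)=\sum_x r_{B+U}(x)^2,\qquad \E^\times(B,U)=\sum_x r_{BU}(x)^2,\qquad \E_3(B)=\sum_x r_{B-B}(x)^3,
\]
and let $\T(B)$ count the solutions to $b_1+b_2+b_3=b_4+b_5+b_6$ in $B$. We also need
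\[
\J(B)=\sum_{t=1,2,4,\dots}t^5\,\E(B,U_t(B)),\qquad\text{where}\quad U_t(B)=\{x: r_{B-B}(x)\geq t\}.
\]
All of these increase with $B$. Our only input from incidence geometry is the following case of \cite[Theorem~1]{Lew}.

\begin{theorem}[Lewko]\label{thm:ST}
Any $m$ points and $n$ distinct lines in $\F_p^2$ determine at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.
\end{theorem}

\subsection{Regularisation}\label{sec:reg}
The next two lemmas are variants of the regularisation lemmas in \cite{RS,MS}. Fix $D\subseteq\F_p$, $\Lambda\subseteq\F_p^*$ and $Q\geq100$. We call $A\subseteq\F_p^*$ \emph{regular} if
\begin{equation}\label{e:reg}
\Phi(B)\geq(|B|/|A|)^Q\,\Phi(A)\qquad\text{for all non-empty }B\subseteq A
\end{equation}
for each of the five functionals $\Phi=\E_3,\ \T,\ \J,\ \E(\cdot,D),\ \E^\times(\cdot,\Lambda)$.

\begin{lemma}\label{lem:reg}
Let $A_0\subseteq\F_p^*$ with $|A_0|\geq2$, and take $D=A_0-A_0$ and $\Lambda=A_0/A_0$. Then $A_0$ has a regular subset $A$ with $|A|\geq|A_0|^{1-27/Q}$.
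\end{lemma}
\begin{proof}
The product $\Pi(B)$ of the five functionals lies in $[1,|A_0|^{27}]$ for non-empty $B\subseteq A_0$. Let $A$ minimise $\Pi(B)|B|^{-Q}$. Comparison with $A_0$ gives the bound on $|A|$. For $B\subseteq A$, the five ratios $\Phi(B)/\Phi(A)$ are at most $1$ and have product at least $(|B|/|A|)^Q$. This gives \eqref{e:reg}.
\end{proof}

Until the end of Section~\ref{sec:triples} we assume that $A$ is regular, that $|A|=N$, and that
\begin{equation}\label{e:standing}
A-A\subseteq D,\qquad A/A\subseteq\Lambda,\qquad |D|,|\Lambda|\leq k:=KN,\qquad k\leq N^2\leq p.
\end{equation}
We abbreviate $r_{A-A}$, $U_t(A)$, $\E_3(A)$, $\T(A)$, $\J(A)$ to $r$, $U_t$, $\E_3$, $\T$, $\J$, and define $\gamma,\sigma,\tau,\Xi$ by
\begin{equation}\label{e:param}
\E_3=\frac{\gamma N^4}{K^2},\qquad \T=\frac{\sigma N^5}{\gamma K},\qquad \E^\times(A,\Lambda)=\frac{N^4}{\tau K},\qquad \Xi=\frac{K^3}{N}.
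\end{equation}
H\"older's inequality gives $\gamma\geq1$.

Let $U$ be non-empty and $0<\theta\leq1$. We call $(U,Z,\theta)$ a \emph{cover} of $B$ if for every $b\in B$ there are at least $\theta|U|$ elements $x\in U$ with $b+x\in Z$. Multiplicative covers are defined in the same way. By double counting, a cover of a non-empty set satisfies
\begin{equation}\label{e:Zlower}
|Z|\geq\theta\max\{|U|,|B|\}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $A_1\subseteq A$ with $|A_1|\gtrsim N$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Phi$ be one of the five functionals, and suppose that $\Phi(B)\leq\sum_{a\in B}w(a)$ for all $B\subseteq A$. Then $w\gtrsim\Phi(A)/N$ on at least half of $A_1$.
\item Let $\Phi$ be $\J$, $\E(\cdot,D)$ or $\E^\times(\cdot,\Lambda)$. Then some $B\subseteq A_1$ with $|B|\gtrsim N$ has a cover $(U,Z,\theta)$ with
\[
|Z|\lesssim\frac{c\,\theta^2N^2|U|^2}{\Phi(A)}.
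\]
Here $(U,c)$ equals, respectively, $(U_t,t^5)$ for some $t\leq N$, or $(D,1)$, or $(\Lambda,1)$. In the last case the cover is multiplicative.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply \eqref{e:reg} to the part of $A_1$ on which $w$ is at most its median.

For (ii), in additive notation, write $\Phi(A)=\sum_ic_i\E(A,V_i)$ with $O(\log N)$ terms. Part (i) applies to
\[
w(a)=\sum_ic_i\sum_{x\in V_i}r_{A+V_i}(a+x).
\]
Now pigeonhole over $i$ and over the dyadic size $\lambda\leq N$ of $r_{A+V_i}$. We obtain $U=V_i$, $c=c_i$, the set $Z=\{z:\lambda\leq r_{A+U}(z)<2\lambda\}$, and $B\subseteq A_1$ with $|B|\gtrsim N$, such that
\[
c\lambda\,|\{x\in U:b+x\in Z\}|\gtrsim\Phi(A)/N\qquad\text{for all }b\in B.
\]
Let $\theta|U|$ be the least of these cardinalities. Then $\lambda\gtrsim\Phi(A)/(c\theta N|U|)$, and the claim follows from $c\lambda^2|Z|\leq\Phi(A)$.
\end{proof}

\subsection{Incidence Bounds I}
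Let $M\subseteq\F_p^*$ with $|M|\leq k$. For $f:\F_p^2\to\mathbb{C}$ define the centred line sums
\[
Rf(\mu,h)=\sum_xf(x,\mu x+h)-\frac1p\sum_{x,y}f(x,y),\qquad(\mu,h)\in M\times\F_p.
\]
Their norms are taken with respect to counting measure.

\begin{lemma}\label{lem:radon}
Let $f$ and $g$ be bounded by $1$ in modulus and supported on Cartesian products of sizes $m$ and $n$ respectively. Then
\begin{align}
\|Rf\|_{\ell^3}^3&\lesssim m(m+k),\label{e:R3}\\
\textstyle\sum|Rf||Rg|&\lesssim(k^{1/2}m^{5/6}+km^{1/3})\,n^{2/3}.\label{e:RR}
\end{align}
If $\max\{m,n\}\geq k$, then also
\begin{equation}\label{e:RR2}
\textstyle\sum|Rf||Rg|\lesssim k^{1/2}(m+k)^{1/6}(mn)^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $\|Rf\|_{\ell^1}\leq2km$. The non-zero Fourier coefficients of $Rf(\mu,\cdot)$ are those of $f$ on a punctured line through the origin, and these punctured lines are disjoint for distinct $\mu$. So Parseval's identity gives $\|Rf\|_{\ell^2}^2\leq pm$.

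A line with slope in $M$ contains at most $m^{1/2}$ points of the product supporting $f$. Let $t_0=8(1+m/p)+(m/k)^{1/2}$. By Theorem~\ref{thm:ST}, for $t_0\leq t\leq m^{1/2}$ the number of lines containing at least $t$ of these points is $O(m^2/t^3+m/t)=O(m^2/t^3)$. There are $O(\log k)$ dyadic ranges of such $t$, and each contributes $O(m^2)$ to $\|Rf\|_{\ell^3}^3$.

On the other lines, $|Rf|\ll\max\{1,m/p,(m/k)^{1/2}\}$. If the maximum is $m/p$, they contribute $O(m^2)$ by the $\ell^2$ bound. Otherwise they contribute $O((1+m/k)km)$ by the $\ell^1$ bound. This proves \eqref{e:R3}. Consequently
\[
\|Rf\|_{\ell^{3/2}}\leq\|Rf\|_{\ell^1}^{1/2}\|Rf\|_{\ell^3}^{1/2}\lesssim k^{1/2}m^{2/3}(m+k)^{1/6}.
\]

If $n\geq k$, bounding the sum by $\|Rf\|_{\ell^{3/2}}\|Rg\|_{\ell^3}$ gives \eqref{e:RR2}, which implies \eqref{e:RR}. If $n<k$, we use instead
\[
\|Rf\|_{\ell^3}\|Rg\|_{\ell^{3/2}}\lesssim m^{1/3}(m+k)^{1/3}(kn)^{2/3}.
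\]
This gives \eqref{e:RR}, and it gives \eqref{e:RR2} when $m\geq k$.
\end{proof}

Real estimates similar to the next lemma appear in \cite[Lemma~3]{RS} and \cite[Lemma~5]{JS}.

\begin{lemma}\label{lem:primal}
For all $U,Z\subseteq\F_p$,
\begin{equation}\label{e:primal}
|\{(a,x)\in A\times U:a+x\in Z\}|\lesssim(k/p)^{1/2}|U||Z|+k^{1/4}(|U|^2+k)^{1/12}(|U||Z|)^{2/3}.
\end{equation}
Moreover $\E_3\lesssim k^{3/4}N^{5/2}$, and $t^3|U_t|\lesssim kN^2$ whenever $|U_t|^2<k$.
\end{lemma}
\begin{proof}
Let $I$ be the left side of \eqref{e:primal}. If $|U|^2,|Z|^2<k$, then $I\leq|U||Z|\leq k^{1/3}(|U||Z|)^{2/3}$, which suffices. Otherwise take $M=\Lambda$. For two solutions $a+x=z$ and $a'+x'=z'$, the points $(x,x')$ and $(z,z')$ lie on a line of slope $a'/a\in\Lambda$. Hence
\[
I^2\leq k|U|^2|Z|^2/p+\textstyle\sum|R1_{U\times U}||R1_{Z\times Z}|,
\]
and \eqref{e:RR2} gives \eqref{e:primal}.

Take $(U,Z)=(-A,U_t)$, so that $I\geq t|U_t|$. Then either $t^3|U_t|\lesssim k^{3/4}N^{5/2}$, or $t\lesssim N(k/p)^{1/2}$. In the second case $t^3|U_t|\leq t^2N^2\lesssim N^4k/p\leq k^{3/4}N^{5/2}$ by \eqref{e:standing}. Summing over dyadic $t$ bounds $\E_3$.

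Finally, let $|U_t|^2<k$ and take $(U,Z)=(U_t,A)$. Then either $t^3|U_t|\lesssim kN^2$, or $t\lesssim N(k/p)^{1/2}$. In the second case $t^3|U_t|\lesssim N^3k^2p^{-3/2}\leq kN^2$.
\end{proof}

The following lemma uses the configuration of Elekes~\cite{El}, in the manner of \cite{Sha}.

\begin{lemma}\label{lem:elekes}
If $(U,Z,\theta)$ is a cover of a set $B\subseteq A$ with $|B|\gtrsim N$, then
\[
\theta^3|U|N^4\lesssim K^5\tau^2|Z|^2.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, some $B'\subseteq B$ with $|B'|\gtrsim N$ has a multiplicative cover $(\Lambda,Z',\theta')$ with $|Z'|\lesssim\theta'^2\tau K|\Lambda|^2/N^2$. Put
\[
Y=\frac{|Z|^2}{\theta^3|U|},\qquad Y'=\frac{|Z'|^2}{\theta'^3|\Lambda|}\lesssim\frac{K^5\tau^2}{N}.
\]
It is enough to show that $YY'\gtrsim N^3$.

Consider the $m=|Z||Z'|$ points of $Z\times Z'$ and the $n=|U||\Lambda|$ lines $y=\lambda(x-u)$, where $u\in U$ and $\lambda\in\Lambda$. With $\eta=\theta\theta'$ we have $YY'=m^2/(\eta^3n)$, and \eqref{e:Zlower} gives $m\geq\eta n$ and $m\gtrsim\eta N^2$. The points $(b+u,b\lambda)$ with $b\in B'$ supply at least $\eta|B'|n$ incidences, so
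\[
\eta Nn\lesssim(mn)^{2/3}+m+n+mn/p.
\]
If the first term dominates, the claim is immediate. If the second does, then $m^2\gtrsim\eta Nn\cdot\eta N^2$. If the third does, then $\eta\lesssim1/N$, while $YY'\gtrsim N^2/\eta$. If the fourth does, then $m^2\gtrsim\eta Np\cdot\eta n$, and $p\geq N^2$. In each case $YY'\gtrsim N^3$.
\end{proof}

\subsection{Incidence Bounds II}
We now apply Lemma~\ref{lem:radon} to frequencies. Write $\wh F(\xi)=\sum_xF(x)e^{-2\pi ix\xi/p}$. For a function $\varphi$ of $\xi\in\F_p$ and $q\geq1$, put
\[
\|\varphi\|_q=\Big(\frac1p\sum_\xi|\varphi(\xi)|^q\Big)^{1/q},\qquad
[\varphi]_q=\int_0^\infty\Big(\frac{|\{\xi:|\varphi(\xi)|>s\}|}{p}\Big)^{1/q}\,ds.
\]
The second expression is the Lorentz $L^{q,1}$ norm; using it avoids factors of $\log p$. Its integrand is at most $\min\{1,\|\varphi\|_q/s\}$ and vanishes for $s\geq\|\varphi\|_\infty$. If $F\neq0$ is integer-valued with $\sum|F|\leq N^{O(1)}$, then $1\leq\|\wh F\|_q\leq\|\wh F\|_\infty\leq N^{O(1)}$, and so
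\begin{equation}\label{e:lorentz}
[\wh F]_q\lesssim\|\wh F\|_q.
\end{equation}

\begin{lemma}\label{lem:dual}
For all $F,G,H:\F_p\to\mathbb{R}$,
\begin{align}
\sum_{\mu\in\Lambda}\sum_{x\neq0}F(x)F(\mu x)G(x)G(\mu x)&\lesssim\Big(k^{1/2}[\wh F]_{6/5}^2+\frac kp[\wh F]_3^2\Big)[\wh G]_{3/2}^2,\label{e:dual2}\\
\sum_{\mu\in\Lambda}\ \sum_{\substack{x_1+x_2+x_3=0\\x_1x_2x_3\neq0}}\ \prod_{j=1}^3H(x_j)H(\mu x_j)&\lesssim[\wh H]_{3/2}^6+\frac{k}{p^2}[\wh H]_3^6.\label{e:dual3}
\end{align}
\end{lemma}
\begin{proof}
Take $M=-\Lambda$ and let $R_F=R(\wh F\otimes\wh F)$. By Fourier inversion, for $\mu\in\Lambda$ and every $x\in\F_p$,
\[
1_{x\neq0}\,F(x)F(\mu x)=p^{-2}\sum_hR_F(-\mu,h)e^{2\pi ixh/p}.
\]
Indeed, the centring in the definition of $R$ has no effect when $x\neq0$, and it makes the right side vanish at $x=0$. The left sides of \eqref{e:dual2} and \eqref{e:dual3} therefore equal $p^{-3}\sum R_F\overline{R_G}$ and $p^{-4}\sum R_H^3$.

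Write $\wh F=\int_0^\infty\varphi_s\,ds$, where $\varphi_s=\wh F/|\wh F|$ on the set $\{|\wh F|>s\}$ and $\varphi_s=0$ elsewhere. Then $\wh F\otimes\wh F$ is the integral of the functions $\varphi_s\otimes\varphi_{s'}$. Each is bounded by $1$ and supported on a Cartesian product, whose size $m(s,s')$ satisfies
\[
\iint m(s,s')^{1/q}\,ds\,ds'=p^{2/q}[\wh F]_q^2.
\]
Decompose $\wh G$ and $\wh H$ in the same way. Integrating \eqref{e:RR} gives \eqref{e:dual2}. Minkowski's inequality and \eqref{e:R3} give $\|R_H\|_{\ell^3}\lesssim p^{4/3}[\wh H]_{3/2}^2+k^{1/3}p^{2/3}[\wh H]_3^2$, which implies \eqref{e:dual3}.
\end{proof}

\section{Arguments with Triples}\label{sec:triples}
Two of the propositions in this section require
\begin{equation}\label{e:P1}
\T\gtrsim N^6k^{1/2}/p,
\end{equation}
which will be checked in Section~\ref{sec:p}.

The number of translates of a triple that lie in $A^3$, summed over all triples in $A^3$, equals $\E_3$. Also, the dilation class of $(a,b,c)\in A^3$ is determined by $(a/c,b/c)\in\Lambda^2$, and $\sum_{\lambda,\lambda'\in\Lambda}r_{A/A}(\lambda/\lambda')=\E^\times(A,\Lambda)$. Thus the following hold for every $\rho>0$.
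\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} At most $\rho N^3$ triples in $A^3$ have more than $\E_3/(\rho N^3)$ translates in $A^3$.
\item\label{T2} At most $\rho N^3$ triples $(a,b,c)\in A^3$ have $r_{A/A}(a/b)<\rho N/K$. The others lie in at most $K\E^\times(A,\Lambda)/(\rho N)=N^3/(\rho\tau)$ dilation classes.
\end{enumerate}
The next lemma is a form of the argument of Schoen and Shkredov~\cite{SS}.

\begin{lemma}\label{lem:SS}
Let $H=r*r$ and $H_0=10^{-8}N^3/(\gamma K)$. Then $H(a-b)\geq H_0$ for all but at most $N^2/25$ pairs $(a,b)\in A^2$. Moreover $\sigma\gg1$ and $\E(A,D)\gg KN^3/\gamma$.
\end{lemma}
\begin{proof}
Call $(a,b,c)\in A^3$ good if $r(a-c),r(c-b)\geq N/(100K)$ and the triple has at most $100\E_3/N^3$ translates in $A^3$. At most $3N^3/100$ triples are not good. The good triples with $a-b=d$ lie in at most $H(d)(100K/N)^2$ translation classes. Hence the number of good triples with $H(a-b)<H_0$ is at most
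\[
k\cdot H_0(100K/N)^2\cdot100\E_3/N^3=N^3/100.
\]
This proves the first claim. Since $\T=\sum_{a,b\in A}H(a-b)\gg N^2H_0$, we get $\sigma\gg1$.

Finally, use \ref{T1} and the additive analogue of \ref{T2} with $\rho=1/4$. At least $N^3/2$ triples lie in $O(K\E(A,D)/N)$ translation classes, each of size $O(\E_3/N^3)$. So $\E(A,D)\gg N^7/(K\E_3)=KN^3/\gamma$.
\end{proof}

We bound $\tau$ twice, first on the Fourier side and then by means of a cover.

\begin{proposition}\label{prop:dual}
If \eqref{e:P1} holds, then $\tau\lesssim\gamma^3\sigma^4$.
\end{proposition}
\begin{proof}
Discard from $A^3$ the exceptional triples of \ref{T1} and \ref{T2} with $\rho=1/100$. Discard also those with a repeated entry, and those for which $H<H_0$ at one of $a-b$, $b-c$, $c-a$. By Lemma~\ref{lem:SS}, the remaining set $\mathcal{G}$ has at least $N^3/2$ elements.

By \ref{T2} and Cauchy--Schwarz, there are $\gg N^3\tau$ pairs $(\ba,\mu)$ with $\ba,\mu\ba\in\mathcal{G}$; necessarily $\mu\in\Lambda$. For $\ba=(a,b,c)$, the term of \eqref{e:dual3} indexed by $\mu$ and $(x_1,x_2,x_3)=(a-b,b-c,c-a)$ is at least $H_0^6$. Each term arises from $O(\E_3/N^3)$ pairs, and all terms are non-negative.

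As $\wh H=|\wh{1_A}|^4$ and $\T=\|\wh{1_A}\|_6^6$, we have $\|\wh H\|_{3/2}^6=\T^4$ and $\|\wh H\|_3^6\leq N^{12}\T^2$. Thus \eqref{e:dual3}, \eqref{e:lorentz} and \eqref{e:P1} give
\[
\frac{N^6\tau}{\E_3}\,H_0^6\lesssim\T^4+\frac{kN^{12}}{p^2}\,\T^2\lesssim\T^4.
\]
Substituting \eqref{e:param} completes the proof.
\end{proof}

\begin{proposition}\label{prop:primal}
Let $(U,Z,\theta)$ be a cover of a set $B\subseteq A$ with $|B|\gtrsim N$, and suppose that $k|Z|^2\lesssim p^2$. Then
\[
\theta^{14}k^2|U|^2\tau\lesssim\gamma|Z|^4.
\]
\end{proposition}
\begin{proof}
For $\ba=(a_1,a_2,a_3)\in A^3$ let $n(\ba)$ count the $x\in U$ with $a_j+x\in Z$ for $j=1,2,3$. Put $\rho=(\theta|B|/N)^3/4$, so that $\rho\gtrsim\theta^3$. By H\"older's inequality,
\[
\sum_{\ba\in A^3}n(\ba)=\sum_{x\in U}|A\cap(Z-x)|^3\geq4\rho N^3|U|.
\]
Let $\mathcal{G}$ consist of the triples that are not exceptional in \ref{T1} or \ref{T2} for this $\rho$. Since $n(\ba)\leq|U|$, we have $\sum_{\ba\in\mathcal{G}}n(\ba)\geq2\rho N^3|U|$. Cauchy--Schwarz over the dilation classes then gives
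\[
\sum_{(\ba,\mu):\ \ba,\mu\ba\in\mathcal{G}}n(\ba)n(\mu\ba)\geq4\rho^3N^3|U|^2\tau.
\]

Each tuple $(\ba,\mu,x,x')$ counted on the left yields a line of slope $\mu\in\Lambda$ together with three points $(a_j+x,\mu a_j+x')$ of $Z\times Z$ on it, not necessarily distinct. The line and the points determine $\mu$, and they determine $\ba$ up to translation. Once $\ba$ is chosen, $x$ and $x'$ are determined. So each outcome arises at most $\E_3/(\rho N^3)$ times. Summing over the lines $\ell$ with slope in $\Lambda$ and using \eqref{e:R3}, we get
\[
\frac{\rho^4N^6|U|^2\tau}{\E_3}\leq\sum_\ell|\ell\cap(Z\times Z)|^3\lesssim|Z|^4+k|Z|^2+\frac{k|Z|^6}{p^2}.
\]
By \eqref{e:Zlower} we have $k\leq N^2\lesssim\theta^{-2}|Z|^2$, so the right side is $\lesssim\theta^{-2}|Z|^4$. Since $N^6/\E_3=k^2/\gamma$, the result follows.
\end{proof}

The last proposition supplies the cover that we shall use. Its proof replaces an indicator function by a majorant with a small Fourier transform; see Gowers~\cite{Gow} for this use of the Hahn--Banach theorem. The sum $S$ below also occurs in Shkredov's operator method~\cite{ShkHigh}.

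\begin{proposition}\label{prop:J}
If \eqref{e:P1} holds, then
\[
\J\gtrsim\frac{\E_3^3\,\T}{N^6k^{3/2}}=\sigma\,\Xi^{-3/2}\,\E_3^2,\qquad\text{and}\qquad\sigma\lesssim\Xi^{3/2}.
\]
\end{proposition}
\begin{proof}
Let $F=1_A*r*r$. Then $\T(B)\leq\sum_{a\in B}F(a)$ for all $B\subseteq A$. By Lemma~\ref{lem:cover}(i) there is $B\subseteq A$ with $|B|\geq N/2$ on which $F\gtrsim\T/N$. Since $|\wh F|=|\wh{1_A}|^5$, we have $\|\wh F\|_{6/5}^2=\T^{5/3}$ and $\|\wh F\|_3^2\leq N^6\T^{2/3}$.

For $G\geq0$, the left side of \eqref{e:dual2} is at least $(\sum_{b\in B}F(b)G(b))^2$, because $B/B\subseteq\Lambda$. By \eqref{e:lorentz} and \eqref{e:P1}, the right side is $\lesssim k^{1/2}\T^{5/3}[\wh G]_{3/2}^2$. So there is a number $W\lesssim Nk^{1/4}\T^{-1/6}$ such that
\[
\sum_{b\in B}G(b)\leq W[\wh G]_{3/2}\qquad\text{for all }G\geq0.
\]

In the space of real functions on $\F_p$, the convex set $\{G\geq0:\sum_{b\in B}G(b)=1\}$ is therefore disjoint from the open ball $\{G:W[\wh G]_{3/2}<1\}$. Separating them, we find a real function $\psi$ with $\sum\psi G\geq1$ on the first set and $|\sum\psi G|\leq W[\wh G]_{3/2}$ for all real $G$. Testing against $1_{\{b\}}+s1_{\{x\}}$, for $b\in B$, $x\notin B$ and all $s\geq0$, shows that $\psi\geq1_B$.

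For complex $G$ we have $|\sum\psi G|\leq2W[\wh G]_{3/2}$. Choose $\wh G$ to have modulus $1$ and suitable phases on a set $\Omega$, and to vanish elsewhere. This gives $p^{-1}\sum_{\Omega}|\wh\psi|\leq2W(|\Omega|/p)^{2/3}$. The $j$th largest value of $|\wh\psi|$ is thus at most $2W(p/j)^{1/3}$, and so
\begin{equation}\label{e:psi}
\frac1p\sum_{\xi\in\Omega}|\wh\psi(\xi)|^2\leq12W^2\Big(\frac{|\Omega|}{p}\Big)^{1/3}\qquad\text{for all }\Omega\subseteq\F_p.
\end{equation}

Let $g=r^2$. Both $g$ and $\wh g$ are non-negative, since $r$ and $\wh r$ are. We use regularity, then $\psi\geq1_B$, and then \eqref{e:psi} on the level sets of $\wh g$, to get
\[
\E_3\lesssim\E_3(B)\leq\sum_{x,y\in B}g(x-y)\leq\sum_{x,y}\psi(x)\psi(y)g(x-y)=\frac1p\sum_\xi|\wh\psi(\xi)|^2\,\wh g(\xi)\leq12W^2[\wh g]_3.
\]
By \eqref{e:lorentz}, it follows that
\[
S:=\sum_{x_1+x_2+x_3=0}r(x_1)^2r(x_2)^2r(x_3)^2=\|\wh g\|_3^3\gtrsim\frac{\E_3^3}{W^6}\gtrsim\frac{\E_3^3\,\T}{N^6k^{3/2}}.
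\]

To compare $S$ with $\J$, fix dyadic $t_1,t_2,t_3$ and let $\nu$ count the solutions to $x_1+x_2+x_3=0$ with $x_j\in U_{t_j}$. These sets are symmetric, so Cauchy--Schwarz gives
\[
t_3\nu\leq\sum_{x\in U_{t_1}}\sum_{y\in U_{t_2}}r(x-y)\leq\E(A,U_{t_1})^{1/2}\,\E(A,U_{t_2})^{1/2}.
\]
The geometric mean of the three bounds of this kind yields
\[
(t_1t_2t_3)^2\nu\leq\prod_{j=1}^3\big(t_j^5\,\E(A,U_{t_j})\big)^{1/3}\leq\J.
\]
Summing over $t_1,t_2,t_3$ gives $S\lesssim\J$, which proves the first claim.

By H\"older's inequality, $\E(A,U)=\sum_xr(x)r_{U-U}(x)\leq\E_3^{1/3}|U|^{5/3}$. Together with $t^3|U_t|\leq\E_3$ this gives $\J\lesssim\E_3^2$, and the second claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Refinement}
Let $A_0$ be the set in the theorem; we may assume that it is large in terms of $\varepsilon$. Take $Q=\max\{100,40/\varepsilon\}$, and let $A$, $D$, $\Lambda$ be given by Lemma~\ref{lem:reg}. Put $N=|A|$ and $k=KN=\max\{|D|,|\Lambda|\}$. Since $N\geq|A_0|^{1-27/Q}$, it suffices to prove that $K\gtrsim N^{55/159}$. We may therefore assume that
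\begin{equation}\label{e:range}
K\leq N^{55/159},\qquad p\geq N^{20/9}.
\end{equation}
In particular \eqref{e:standing} holds.

Lemma~\ref{lem:cover}(ii), applied to $\J$, gives a set $B\subseteq A$ with $|B|\gtrsim N$, a number $t\leq N$, and a cover $(U,Z,\theta)$ of $B$ with $U=U_t$ and
\begin{equation}\label{e:Zt}
|Z|\lesssim\theta^2N^2|U|^2t^5/\J.
\end{equation}
Write $|U|=uk$ and $|Z|=zk$, and note that $u\leq1$. We insert $t^3\leq\E_3/|U|$ and Proposition~\ref{prop:J} into \eqref{e:Zt} and cube. Since $N^6/\E_3=k^2/\gamma$, the result is
\begin{equation}\label{e:1}
\gamma\sigma^3z^3\lesssim\theta^6u\,\Xi^{9/2}.
\end{equation}
In Section~\ref{sec:p} we verify \eqref{e:P1}, and then deduce from \eqref{e:1} that
\begin{equation}\label{e:P2}
(k/p)^{1/2}|Z|\lesssim\theta^2N^{29/30}.
\end{equation}

\subsection{The calculation}
For our cover, the left side of \eqref{e:primal} is at least $\theta|B||U|$. By \eqref{e:P2} the first term on the right is negligible, so
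\begin{equation}\label{e:pins}
\theta N|U|\lesssim k^{1/4}(|U|^2+k)^{1/12}(|U||Z|)^{2/3}.
\end{equation}

\textbf{Case 1: $|U|^2\geq k$.} The sixth power of \eqref{e:pins} gives $\theta^6u\lesssim\Xi^{3/2}z^4$. Multiplying this by the square of \eqref{e:1}, we obtain
\begin{equation}\label{e:upper}
\frac{\gamma^2z^2}{u}\lesssim\theta^6\sigma^{-6}\,\Xi^{21/2}.
\end{equation}
By \eqref{e:P2} we have $k|Z|^2\lesssim pN^2\leq p^2$. Lemma~\ref{lem:elekes}, Proposition~\ref{prop:primal} and Proposition~\ref{prop:dual} now give, in turn,
\[
\theta^3u\,(N/K^2)^3\lesssim z^2\tau^2,\qquad\theta^{14}u^2\tau\lesssim\gamma z^4,\qquad\tau\lesssim\gamma^3\sigma^4.
\]
Raise these to the powers $3$, $2$ and $4$ and multiply. Then $\tau$ cancels, and \eqref{e:upper} yields
\[
(N/K^2)^9\lesssim\theta^{-37}\sigma^{16}\Big(\frac{\gamma^2z^2}{u}\Big)^7\lesssim\theta^5\sigma^{-26}\,\Xi^{147/2}.
\]
Here $\theta\leq1$, and $\sigma\gg1$ by Lemma~\ref{lem:SS}. As $\Xi=K^3/N$, we conclude that $K^{477}\gtrsim N^{165}$, that is, $K\gtrsim N^{55/159}$.

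\textbf{Case 2: $|U|^2<k$.} The cube of \eqref{e:pins} gives $\theta^3N^3|U|\lesssim k|Z|^2$. Using \eqref{e:Zt}, the bound $t\leq N$ and the last part of Lemma~\ref{lem:primal}, we find that
\[
\J^2\lesssim kN|U|^3t^{10}\leq kN^2(t^3|U|)^3\lesssim(kN^2)^4.
\]
Proposition~\ref{prop:J} turns this into $\gamma^2\sigma\lesssim\Xi^{7/2}$. It also gives $\sigma\lesssim\Xi^{3/2}$, so $\gamma\sigma\lesssim\Xi^{5/2}$.

Next apply Lemma~\ref{lem:cover}(ii) to $\E(\cdot,D)$. By Lemma~\ref{lem:SS}, the resulting cover $(D,Z_1,\theta_1)$ satisfies
\[
\frac{|Z_1|^2}{\theta_1^3|D|}\lesssim\frac{N^4k^3}{\E(A,D)^2}\ll\gamma^2k.
\]
Lemma~\ref{lem:elekes} for this cover and Proposition~\ref{prop:dual} give
\[
(N/K^2)^3\lesssim\gamma^2\tau^2\lesssim(\gamma\sigma)^8\lesssim\Xi^{20}.
\]
Thus $K\gtrsim N^{23/66}$, which is enough because $23/66>55/159$.

\subsection{Checking the conditions on $p$}\label{sec:p}
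It remains to prove \eqref{e:P1} and \eqref{e:P2}. Lemmas~\ref{lem:SS} and~\ref{lem:primal} use neither condition, and they give
\[
\T\gg\frac{N^9}{K^3\E_3}\gtrsim N^{23/4}K^{-15/4}.
\]
So \eqref{e:P1} holds provided that $p\geq N^{3/4}K^{17/4}$. By \eqref{e:range}, we have $N^{3/4}K^{17/4}\leq N^{353/159}\leq N^{20/9}\leq p$, as required.

Now \eqref{e:1} is available. Since $u\leq1$, $\gamma\geq1$ and $\sigma\gg1$, it gives $|Z|\lesssim\theta^2k\,\Xi^{3/2}$. By \eqref{e:range},
\[
(k/p)^{1/2}|Z|\lesssim\theta^2K^6p^{-1/2}\leq\theta^2N^{110/53-10/9}=\theta^2N^{460/477}.
\]
As $460/477<29/30$, this proves \eqref{e:P2} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
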